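\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\sD}{\mathscr D}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\lc}{\lesssim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Factorization through Sobolev spaces]
{Factorization of Hilbert space operators through Sobolev spaces: beyond the Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46E35, 47B10, 46B07}
\keywords{Sobolev spaces, little Grothendieck theorem, Schatten classes, complemented subspaces, summing operators}

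\begin{abstract}
We show that the identity of $\ell_2^n$ factors through $W^{1,1}(\T^2)$ with constant $O(\sqrt{\log n})$. As a consequence, a Hilbert space operator factors through $W^{k,1}$, for every $k\ge1$ and in every dimension $d\ge2$, as soon as its singular values satisfy $\sum_i s_i^2/i<\infty$. This disproves, already in the plane, the conjecture of Kazaniecki, Pakosz and Wojciechowski that operators factoring through $W^{1,1}$ belong to a Schatten class.
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

This paper is concerned with the question of how much of the little Grothendieck theorem survives when $L^1$ is replaced by a Sobolev space. One form of that theorem says that an operator between Hilbert spaces which factors through an $L^1$ space is Hilbert--Schmidt; see \cite{LP, DJT}. Kislyakov \cite{Ki} discovered that $W^{1,1}(\T^2)$ behaves differently. Indeed, the composition of the embeddings
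\[
W^{1,2}(\T^2)\hookrightarrow W^{1,1}(\T^2)\hookrightarrow L^2(\T^2)
\]
is not Hilbert--Schmidt. The failure is a narrow one, since this operator lies in the Schatten class $S_p$ for every $p>2$.

Kazaniecki, Pakosz and Wojciechowski \cite{KPW} proved that every Hilbert space operator with a \emph{translation invariant} factorization through $W^{1,1}(\T^d)$ lies in some $S_p$ with $p<\infty$. They conjectured that invariance is not needed.

\begin{conjecture}[\cite{KPW}]
If an operator between Hilbert spaces factors through $W^{1,1}(\T^d)$, then it belongs to $S_p$ for some $p<\infty$.
\end{conjecture}

The closest work on general factorizations is due to Pham \cite{Ph1, Ph2}, who studies complemented Hilbert subspaces of these spaces. He shows that complemented reflexive subspaces of $W^{k,1}(\T^d)$ are Hilbertian, and that factorization properties depend on the dimension: the inclusion $\ell_2\hookrightarrow\ell_{201/100}$ factors through $W^{k,1}(\T^3)$ but not through $W^{k,1}(\T^2)$. We refer to \cite{Ph2} for further results in higher dimensions, and for the related announcement by Nazarov, on joint work with Kazaniecki and Wojciechowski, that the Dunford--Pettis property fails when $d\ge2$.

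A factorization of $\ell_2\hookrightarrow\ell_r$, $r>2$, yields by H\"older's inequality a factorization of all operators in $S_p$, where $1/p=1/2-1/r$. To contradict the conjecture in this way one needs $r$ arbitrarily close to $2$, and in the plane Pham's theorem rules this out. We show that the conjecture is nevertheless false for $d=2$, and therefore for all $d\ge2$.

Some notation is needed for the precise statements. Let $\T=\R/\Z$, and let $\Omega$ be either $\T^d$ or a nonempty open subset of $\R^d$. We write
\[
\|f\|_{W^{k,1}(\Omega)}=\sum_{|\alpha|\le k}\|\partial^\alpha f\|_{L^1(\Omega)},
\qquad
|f|_{k,\Omega}=\sum_{|\alpha|= k}\|\partial^\alpha f\|_{L^1(\Omega)}.
\]
The singular values of a compact operator $T$ are $s_1(T)\ge s_2(T)\ge\dots$, so that $T\in S_p$ means $\sum_i s_i(T)^p<\infty$.

\begin{theorem}\label{th_main}
Let $d\ge2$ and $k\ge1$. Let $T:H_1\to H_2$ be a compact operator between Hilbert spaces such that
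\begin{equation}\label{cond}
\sum_{i=1}^\infty\frac{s_i(T)^2}{i}<\infty .
\end{equation}
Then $T=VU$ for some operators $U:H_1\to W^{k,1}(\Omega)$ and $V:W^{k,1}(\Omega)\to H_2$ with
\[
\|U\|\,\|V\|\le C_{d,k}\Big(\sum_{i=1}^\infty\frac{s_i(T)^2}{i}\Big)^{1/2}.
\]
\end{theorem}

Condition \eqref{cond} holds for every operator in every class $S_p$, $p<\infty$. It also holds when $s_i(T)=1/\log(i+1)$, and such an operator belongs to none of these classes. This is the counterexample to the conjecture. The restriction on $d$ is necessary, because $W^{k,1}(\T)$ is isomorphic to $L^1$.

Theorem \ref{th_main} rests on the existence of well complemented Euclidean subspaces of every finite dimension.

\begin{theorem}\label{th_local}
Let $d\ge2$ and $k\ge1$. For each $n\ge1$ there are operators $A:\ell_2^n\to W^{k,1}(\Omega)$ and $B:W^{k,1}(\Omega)\to\ell_2^n$ such that
\begin{equation}\label{AB}
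BA=\mathrm{id},\qquad \|A\|\,\|B\|\le C_{d,k}\sqrt{\log (2n)}.
\end{equation}
\end{theorem}

For comparison, a factorization of the identity of $\ell_2^n$ through $L^1$ has $\|A\|\|B\|\ge c\sqrt n$.

We state two further consequences. An operator $V:X\to Y$ is called \emph{$(r,1)$-summing} if
\[
\Big(\sum_i\|Vx_i\|^r\Big)^{1/r}\le C\max_{\pm}\Big\|\sum_i\pm x_i\Big\|
\]
for all finite sequences in $X$. Grothendieck's theorem gives this with $r=1$ for all operators from $L^1$ to $\ell_2$. The embedding $W^{1,1}(\T^2)\hookrightarrow L^2(\T^2)$ fails it for $r=1$ \cite{Ki}, but satisfies it for every $r>1$ \cite{Wo}. For general operators on Sobolev spaces we obtain the exact range.

\begin{corollary}\label{cor_sum}
Let $d\ge2$, $k\ge1$ and $1\le r<\infty$. All bounded operators from $W^{k,1}(\Omega)$ to $\ell_2$ are $(r,1)$-summing if and only if $r\ge2$.
\end{corollary}

The second consequence concerns the decomposition of a vector-valued map into scalar pieces. For $u\in W^{1,1}(\T^2;\R^n)$ put
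\[
\|u\|_\wedge=\inf\Big\{\sum_\nu|a_\nu|\,\|\nabla f_\nu\|_1\ :\ u=\sum_\nu a_\nu f_\nu\Big\},
\]
the infimum being over finite sums with $a_\nu\in\R^n$ and $f_\nu\in W^{1,1}(\T^2)$. Splitting $u$ into its coordinates gives $\|u\|_\wedge\le\sqrt n\int|\nabla u|$, where $|\nabla u|$ is the Hilbert--Schmidt norm. Up to a logarithm, no better decomposition is available.

\begin{corollary}\label{cor_vec}
For each $n\ge1$ there is a nonconstant $u\in W^{1,1}(\T^2;\R^n)$ with
\[
\|u\|_\wedge\ge c\,\Big(\frac n{\log(2n)}\Big)^{1/2}\int_{\T^2}|\nabla u|,
\]
where $c>0$ is an absolute constant.
\end{corollary}

All these results will be deduced from the next theorem. Let $\cS_M$ be the space of functions on $\T$ that are constant on each interval $[\nu/M,(\nu+1)/M)$.

\begin{theorem}\label{th_tech}
Let $k,m,M$ be positive integers. There are linear maps $\phi\mapsto u_\phi$ and $\phi\mapsto\Lambda_\phi$, from $\cS_M$ into $W^{k,1}(\T^2)$ and into its dual respectively, with the following properties.

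\smallskip
\noindent{\rm(i)} $\Lambda_\phi(u_{\phi'})=\int_\T\phi\,\phi'$ for all $\phi,\phi'\in\cS_M$.

\smallskip
\noindent{\rm(ii)} $\|u_\phi\|_{W^{k,1}(\T^2)}\le C_k\|\phi\|_2$.

\smallskip
\noindent{\rm(iii)} $|\Lambda_\phi (f)|\le C_k\|\phi\|_\infty\,|f|_{k,\T^2}$.

\smallskip
\noindent{\rm(iv)} If $|\{\phi\neq0\}|\le 1/(2m^2)$, then $|\Lambda_\phi (f)|\le C_k\,m^{-1}\|\phi\|_\infty\,|f|_{k,\T^2}$.

\smallskip
\noindent The constant $C_k$ does not depend on $m$ or $M$.
\end{theorem}

The first three properties have trivial analogues in $L^1$. The new feature is the gain in (iv). A Rademacher sum with unit coefficient vector in $\ell_2^n$ is $O(\sqrt{\log n})$ outside a set of measure $O(1/n)$, and is at most $\sqrt n$ on that set. With $m\approx\sqrt n$, property (iv) makes these large values harmless.

The function $u_\phi$ is built from copies of $\phi$ at $m^2$ different scales. Their top derivatives in the first variable lie on a common Cantor-type set, where they are orthogonal. Each scale in $\Lambda_\phi$ is moved by an integration by parts to its own generation of gaps of this set. Summing over scales by means of disjoint sets is a familiar technique for Triebel--Lizorkin spaces; see \cite{FJ} and \cite[\S4]{GSU}. For (iv) we also delete from each term the supports of all later terms, as in the construction of Bourgain and Brezis \cite{BB}. The proofs are elementary and do not use any theorem from these papers.

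\subsection*{\it This paper}
The one-dimensional building blocks are constructed in \S\ref{S_pre}. Parts (i) and (ii) of Theorem \ref{th_tech} are proved in \S\ref{S_u}, and parts (iii) and (iv) in \S\ref{S_La}. We derive Theorem \ref{th_local} in \S\ref{S_local} and Theorem \ref{th_main} in \S\ref{S_main}. The two corollaries and some remarks are in \S\ref{S_cor}.

\section{Preliminaries}\label{S_pre}

We work with real scalars. The complex versions of Theorems \ref{th_main} and \ref{th_local} and of Corollary \ref{cor_sum} follow by complexifying the operators constructed below. Constants implicit in $\lc$ depend only on $k$ and $d$. Points of $\T^2$ are denoted by $(x,y)$.

Until the end of \S\ref{S_La} the integers $k,m,M$ are fixed, and
\begin{equation}\label{param}
q=2k+3,\qquad b=q\,m\,M,\qquad N=m^2 .
\end{equation}
Let $\sD_j$ be the partition of $\T$ into the intervals $[\nu b^{-j},(\nu+1)b^{-j})$, and let
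\[
\E_j g=\sum_{I\in\sD_j}\Big(\frac1{|I|}\int_I g\Big)\one_I
\]
be the associated averaging operator.

\subsection{\it A Cantor-type set}
For $1\le j\le N$ define $\omega_j(x)\in\{0,\dots,q-1\}$ by
\[
b^jx\in\Big[\frac{\omega_j(x)}q,\frac{\omega_j(x)+1}q\Big)+\Z .
\]
The function $\omega_j$ has period $b^{-j}$. Since $q$ divides $b$, it depends only on the $(j+1)$-st digit of $x$ in base $b$. Hence $\omega_1,\dots,\omega_N$ are independent and uniformly distributed with respect to Lebesgue measure.

Set $K_0=\T$ and
\[
K_j=\{x:\ \omega_1(x),\dots,\omega_j(x)\text{ are odd}\},\qquad G_j=K_{j-1}\setminus K_j .
\]
Then $K_{j-1}$ is a union of intervals in $\sD_j$, and
\begin{equation}\label{disj}
\text{the sets $G_1,\dots,G_N$ are pairwise disjoint.}
\end{equation}
Let $\lambda=|K_N|^{-1}\one_{K_N}$. With respect to the probability measure $\lambda(x)\,dx$ the variables $\omega_j$ are still independent, and each is uniformly distributed on the $k+1$ values $1,3,\dots,2k+1$. We put
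\[
\rho_j(x)=\begin{cases}(-1)^l\binom kl&\text{if }\omega_j(x)=2l+1,\quad 0\le l\le k,\\
0&\text{if $\omega_j(x)$ is even.}\end{cases}
\]
These functions satisfy $|\rho_j|\le2^k$ and $\int\rho_j\lambda=0$. By independence,
\begin{equation}\label{orth}
\int_\T\rho_i\,\rho_j\,\lambda=0,\qquad i\ne j .
\end{equation}

\subsection{\it Two families of functions of one variable}

\begin{lemma}\label{L_v}
For $1\le j\le N$ there exists $v_j\in W^{k,\infty}(\T)$ with $v_j^{(k)}=\rho_j\lambda$ and
\begin{equation}\label{vj}
\big\|v_j^{(k-l)}\big\|_1\le 2^k\,b^{-jl},\qquad 0\le l\le k .
\end{equation}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{mom}
\int_I P\,\rho_j\,\lambda=0
\end{equation}
for every $I\in\sD_j$ and every polynomial $P$ of degree less than $k$. If $I$ is not contained in $K_{j-1}$, then $\lambda=0$ on $I$. Otherwise let $I_1=I\cap\{\omega_j=1\}$ and $h=2b^{-j}/q$. Then $I\cap\{\omega_j=2l+1\}=I_1+lh$. The number $h$ is an integer multiple of $b^{-j-1}$, so it is a period of every $\omega_i$ with $i>j$. Thus $\lambda(x+lh)=\lambda(x)$ for $x\in I_1$ and $0\le l\le k$, and the integral in \eqref{mom} equals
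\[
\int_{I_1}\sum_{l=0}^k(-1)^l\binom kl P(x+lh)\,\lambda(x)\,dx .
\]
The sum is a $k$-th order difference of $P$, hence zero. This proves \eqref{mom}.

On each $I=[x_I,x_I+b^{-j})\in\sD_j$ define
\[
v_j(x)=\frac1{(k-1)!}\int_{x_I}^x(x-t)^{k-1}\rho_j(t)\lambda(t)\,dt .
\]
By \eqref{mom}, the functions $v_j,v_j',\dots,v_j^{(k-1)}$ vanish at both endpoints of $I$. Therefore $v_j\in W^{k,\infty}(\T)$ and $v_j^{(k)}=\rho_j\lambda$. Moreover,
\[
\|v_j^{(i)}\|_{L^1(I)}\le b^{-j}\|v_j^{(i+1)}\|_{L^1(I)},\qquad 0\le i<k.
\]
Since $\|\rho_j\lambda\|_1\le2^k$, we obtain \eqref{vj}.
\end{proof}

\begin{lemma}\label{L_theta}
There are Lipschitz functions $\theta_j:\T\to[0,1]$, $1\le j\le N$, such that
\begin{equation}\label{thetaprime}
|\theta_j'|\le q\,b^j\,\one_{G_j}\quad\text{a.e.}
\end{equation}
and
\begin{equation}\label{biorth}
\int_\T\theta_j\,\rho_i\,\lambda=\begin{cases}1/(k+1)&\text{if }i=j,\\0&\text{if }i\ne j.\end{cases}
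\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be the continuous $1$-periodic function which equals $1$ on $[1/q,2/q]$, vanishes on $[3/q,1]$, and is affine on $[0,1/q]$ and on $[2/q,3/q]$. Define
\[
\theta_j(x)=\theta(b^jx)\,\one_{K_{j-1}}(x).
\]
The first factor vanishes at the endpoints of the intervals in $\sD_j$, so $\theta_j$ is Lipschitz. Its derivative vanishes a.e.\ outside the set $K_{j-1}\cap\{\omega_j\in\{0,2\}\}$, which is contained in $G_j$. This gives \eqref{thetaprime}.

On $K_N$ we have $\theta_j=\one_{\{\omega_j=1\}}$. Since $\rho_j=1$ where $\omega_j=1$, the case $i=j$ of \eqref{biorth} follows. For $i\ne j$ use independence and $\int\rho_i\lambda=0$.
\end{proof}

\subsection{\it An integration by parts}
The next lemma trades a derivative in $x$ for a derivative in $y$, and the latter is only integrated over $G_j\times\T$.

\begin{lemma}\label{L_ibp}
Suppose that $\T$ is partitioned into intervals of length $\ell$, and that $g\in L^\infty(\T)$ has integral zero on each of them. Then for $F\in W^{1,1}(\T^2)$,
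\[
\Big|\iint_{\T^2}\theta_j(x)\,g(y)\,\partial_xF\,dx\,dy\Big|
\le q\,b^j\ell\,\|g\|_\infty\iint_{G_j\times\T}|\partial_yF|\,dx\,dy .
\]
\end{lemma}

\begin{proof}
The function $g$ has a Lipschitz primitive $\Gamma$ on $\T$ which vanishes at the partition points. In particular $|\Gamma|\le\ell\|g\|_\infty$. Integrating by parts in $x$ and then in $y$, we get
\[
\iint\theta_j(x)\,\Gamma'(y)\,\partial_xF
=-\iint\theta_j'(x)\,\Gamma'(y)\,F
=\iint\theta_j'(x)\,\Gamma(y)\,\partial_yF .
\]
Now apply \eqref{thetaprime}.
\end{proof}

\section{Proof of Theorem \ref{th_tech}: the construction and parts (i), (ii)}\label{S_u}

\subsection{\it Definition of $u_\phi$ and $\Lambda_\phi$}
Fix a smooth $1$-periodic function $\psi$ which vanishes near the integers and satisfies $\int_0^1\psi=0$ and $\int_0^1\psi^2=1$. For $\phi\in\cS_M$ and $1\le j\le N$ let
\[
g_{\phi,j}(y)=\phi(b^{j-1}y)\,\psi(Mb^{j-1}y).
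\]
The second factor has period
\begin{equation}\label{ellj}
\ell_j=\frac1{Mb^{j-1}}=q\,m\,b^{-j}\le1,
\end{equation}
and the first factor is constant on each interval $[\nu\ell_j,(\nu+1)\ell_j)$. Consequently $g_{\phi,j}$ is smooth and has integral zero on each of these intervals. We also have
\begin{equation}\label{gg}
\int_\T g_{\phi,j}\,g_{\phi',j}=\int_\T\phi\,\phi'
\end{equation}
and
\begin{equation}\label{gder}
\|g_{\phi,j}\|_\infty\lc\|\phi\|_\infty,\qquad
\big\|g_{\phi,j}^{(i)}\big\|_1\lc\ell_j^{-i}\|\phi\|_1,\quad 0\le i\le k.
\end{equation}
We define
\begin{align}
u_\phi(x,y)&=\frac1m\sum_{j=1}^Nv_j(x)\,g_{\phi,j}(y),\label{udef}\\
\Lambda_\phi(f)&=\frac{k+1}m\sum_{j=1}^N\iint_{\T^2}\theta_j(x)\,g_{\phi,j}(y)\,\partial_x^kf(x,y)\,dx\,dy .\label{Ladef}
\end{align}
Both expressions are linear in $\phi$.

\subsection{\it Proof of (i)}
By Lemma \ref{L_v},
\begin{equation}\label{top}
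\partial_x^ku_\phi(x,y)=\frac{\lambda(x)}m\sum_{j=1}^N\rho_j(x)\,g_{\phi,j}(y).
\end{equation}
Using \eqref{biorth}, \eqref{gg} and $N=m^2$, we find
\[
\Lambda_\phi(u_{\phi'})
=\frac{k+1}{m^2}\sum_{i,j=1}^N\Big(\int\theta_j\rho_i\lambda\Big)\Big(\int g_{\phi,j}\,g_{\phi',i}\Big)
=\int\phi\,\phi' .
\]

\subsection{\it Proof of (ii)}
We apply the Cauchy--Schwarz inequality to \eqref{top}, with respect to the probability measure $\lambda(x)\,dx\,dy$. In view of \eqref{orth} and \eqref{gg},
\begin{align*}
\|\partial_x^ku_\phi\|_1
&\le\frac1m\Big(\iint\Big|\sum_{j=1}^N\rho_j(x)\,g_{\phi,j}(y)\Big|^2\lambda(x)\,dx\,dy\Big)^{1/2}\\
&\le\frac{2^k\sqrt N}m\,\|\phi\|_2=2^k\|\phi\|_2 .
\end{align*}

Every other derivative of order at most $k$, including the one of order zero, has the form $\partial_x^{k-l}\partial_y^i$ with $1\le l\le k$ and $0\le i\le l$. For these the triangle inequality is enough. By \eqref{vj}, \eqref{gder} and \eqref{ellj},
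\[
\|\partial_x^{k-l}\partial_y^iu_\phi\|_1
\lc\frac1m\sum_{j=1}^Nb^{-jl}\,\ell_j^{-l}\,\|\phi\|_1
=\frac Nm\,(qm)^{-l}\,\|\phi\|_1\le\|\phi\|_1 .
\]
Since $\|\phi\|_1\le\|\phi\|_2$, this proves (ii). \qed

\section{Proof of Theorem \ref{th_tech}: parts (iii), (iv)}\label{S_La}

Fix $f\in W^{k,1}(\T^2)$ and $\phi\in\cS_M$. We write $g_j=g_{\phi,j}$ and $F=\partial_x^{k-1}f$. Then $F\in W^{1,1}(\T^2)$, with $\|\partial_xF\|_1+\|\partial_yF\|_1\le|f|_{k,\T^2}$, and
\begin{equation}\label{LaF}
\Lambda_\phi(f)=\frac{k+1}m\sum_{j=1}^N\iint\theta_j(x)\,g_j(y)\,\partial_xF .
\end{equation}

\subsection{\it Proof of (iii)}
Apply Lemma \ref{L_ibp} to $g_j$ with $\ell=\ell_j$. Since $b^j\ell_j=qm$, we obtain
\[
\Big|\iint\theta_j(x)\,g_j(y)\,\partial_xF\Big|\lc m\,\|\phi\|_\infty\iint_{G_j\times\T}|\partial_yF| .
\]
Inserting this in \eqref{LaF} and using \eqref{disj} gives $|\Lambda_\phi(f)|\lc\|\phi\|_\infty\|\partial_yF\|_1$.

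\subsection{\it Proof of (iv)}
Assume that $S=\{\phi\ne0\}$ has measure at most $1/(2N)$, and let
\[
S_j=\{y\in\T:\ b^{j-1}y\in S\},\qquad
W_j=\T\setminus\bigcup_{j<i\le N}S_i .
\]
The set $S_j$ has measure $|S|$ and period $b^{1-j}$. It is a union of intervals $[\nu\ell_j,(\nu+1)\ell_j)$, and hence, by \eqref{ellj}, a union of intervals in $\sD_j$. The set $W_j$ has period $b^{-j}$, so that
\begin{equation}\label{Wj}
|W_j|\ge\tfrac12\qquad\text{and}\qquad|I\cap W_j|=|I|\,|W_j|,\quad I\in\sD_j .
\end{equation}
We replace $g_j$ by
\[
\widetilde g_j=\frac{\one_{W_j}}{|W_j|}\,\E_jg_j .
\]
By \eqref{Wj} and \eqref{gder},
\begin{equation}\label{gtilde}
\|\widetilde g_j\|_\infty\le2\|g_j\|_\infty\lc\|\phi\|_\infty
\qquad\text{and}\qquad
\E_j(g_j-\widetilde g_j)=0 .
\end{equation}

The function $g_j$ vanishes outside $S_j$, and so does $\E_jg_j$, because $S_j$ is a union of intervals in $\sD_j$. Thus $\widetilde g_j$ vanishes outside $S_j\cap W_j$. These sets are pairwise disjoint, since $W_j\cap S_i=\emptyset$ for $i>j$. As $0\le\theta_j\le1$, it follows that
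\begin{equation}\label{main}
\sum_{j=1}^N\Big|\iint\theta_j(x)\,\widetilde g_j(y)\,\partial_xF\Big|\lc\|\phi\|_\infty\|\partial_xF\|_1 .
\end{equation}

By \eqref{gtilde}, Lemma \ref{L_ibp} applies to $g_j-\widetilde g_j$ with the shorter length $\ell=b^{-j}$. Together with \eqref{disj} this yields
\begin{equation}\label{err}
\begin{aligned}
\sum_{j=1}^N\Big|\iint\theta_j(x)\,(g_j-\widetilde g_j)(y)\,\partial_xF\Big|
&\lc\|\phi\|_\infty\sum_{j=1}^N\iint_{G_j\times\T}|\partial_yF|\\
&\le\|\phi\|_\infty\|\partial_yF\|_1 .
\end{aligned}
\end{equation}
From \eqref{LaF}, \eqref{main} and \eqref{err} we conclude that $|\Lambda_\phi(f)|\lc m^{-1}\|\phi\|_\infty|f|_{k,\T^2}$. The proof of Theorem \ref{th_tech} is complete. \qed

\section{Complemented Euclidean subspaces: proof of Theorem \ref{th_local}}\label{S_local}

\subsection{\it The two-dimensional torus}

\begin{proposition}\label{P_torus}
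For each $n\ge1$ there are operators $A:\ell_2^n\to W^{k,1}(\T^2)$ and $B:W^{k,1}(\T^2)\to\ell_2^n$ with $BA=\mathrm{id}$ and
\[
\|Aa\|_{W^{k,1}(\T^2)}\lc|a|,\qquad|Bf|\lc\sqrt{\log(2n)}\;|f|_{k,\T^2}.
\]
\end{proposition}

\begin{proof}
We use Theorem \ref{th_tech} with $M=2^n$ and $m=\lceil\sqrt n\,\rceil$. The first $n$ Rademacher functions $r_1,\dots,r_n$ belong to $\cS_M$. For $a\in\ell_2^n$ let $\phi_a=\sum_ia_ir_i$, and define $A$ and $B$ by
\[
Aa=u_{\phi_a},\qquad\langle Bf,a\rangle=\Lambda_{\phi_a}(f).
\]
The $r_i$ are orthonormal, so (i) gives $BA=\mathrm{id}$ and (ii) gives the bound for $A$.

Now let $|a|=1$ and $L=\sqrt{2\log(4m^2)}$. Then $\|\phi_a\|_\infty\le\sqrt n\le m$, and Hoeffding's inequality \cite{Ho} gives
\[
|\{|\phi_a|>L\}|\le2e^{-L^2/2}=\frac1{2m^2}.
\]
Split $\phi_a=\phi'+\phi''$, where $\phi'=\phi_a\one_{\{|\phi_a|\le L\}}$. Both summands lie in $\cS_M$. Applying (iii) to $\phi'$ and (iv) to $\phi''$, we get
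\[
|\langle Bf,a\rangle|\le|\Lambda_{\phi'}(f)|+|\Lambda_{\phi''}(f)|\lc(L+1)\,|f|_{k,\T^2}.
\]
Since $L\lc\sqrt{\log(2n)}$, the bound for $B$ follows on taking the supremum over $a$.
\end{proof}

\subsection{\it Localization to a cube}
The following version has constants which do not depend on the size of the cube. This will be needed in \S\ref{S_main}.

\begin{proposition}\label{P_cube}
Let $d\ge2$, $n\ge1$, and let $Q\subset\R^d$ be an open cube with sides parallel to the axes and of length at most $2$. There are operators $A_Q:\ell_2^n\to W^{k,1}(Q)$ and $B_Q:W^{k,1}(Q)\to\ell_2^n$ such that $B_QA_Q=\mathrm{id}$, each function $A_Qa$ has compact support in $Q$, and
\[
\|A_Qa\|_{W^{k,1}(Q)}\lc|a|,\qquad|B_Qf|\lc\sqrt{\log(2n)}\;|f|_{k,Q}.
\]
\end{proposition}

\begin{proof}
We start with $Q_0=(-1,1)^d$. Choose $\chi\in C_c^\infty((-\frac34,\frac34)^d)$ with $\sum_{\nu\in\Z^d}\chi(z+\nu)^2=1$. For $f$ on $\T^2$ and $g$ on $Q_0$ let
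\[
Ef(z)=\chi(z)f(z_1,z_2),\qquad
Rg(x,y)=\int_{\T^{d-2}}\sum_{\nu\in\Z^d}(\chi g)\big((x,y,z')+\nu\big)\,dz',
\]
where $\chi g$ is extended by zero, and the integral is omitted if $d=2$. The operators $E:W^{k,1}(\T^2)\to W^{k,1}(Q_0)$ and $R:W^{k,1}(Q_0)\to W^{k,1}(\T^2)$ are bounded, and $RE=\mathrm{id}$.

Fix a ball $\mathcal O\subset Q_0$ disjoint from the support of $\chi$. Let $\pi g$ be the polynomial of degree less than $k$ such that $\int_{\mathcal O}(g-\pi g)P=0$ for all polynomials $P$ of degree less than $k$. Then $\pi E=0$, and by the Poincar\'e inequality
\[
\|g-\pi g\|_{W^{k,1}(Q_0)}\lc|g|_{k,Q_0}.
\]
With $A,B$ from Proposition \ref{P_torus}, the operators $A_{Q_0}=EA$ and $B_{Q_0}=BR(\mathrm{id}-\pi)$ have the required properties.

For $Q=z_0+tQ_0$ with $0<t\le1$, set
\[
A_Qa(z)=t^{k-d}\,(A_{Q_0}a)\Big(\frac{z-z_0}t\Big),\qquad
B_Qf=t^{d-k}\,B_{Q_0}\big[f(z_0+t\,\cdot)\big].
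\]
The estimates follow from the identities $\|\partial^\alpha A_Qa\|_1=t^{k-|\alpha|}\|\partial^\alpha A_{Q_0}a\|_1$ and $|f(z_0+t\,\cdot)|_{k,Q_0}=t^{k-d}|f|_{k,Q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_local}]
Choose a cube $Q\subset\Omega$ as in Proposition \ref{P_cube}. If $\Omega=\T^d$, take it inside $(0,1)^d$. Let $Aa$ be the extension of $A_Qa$ by zero, and let $Bf=B_Q(f|_Q)$.
\end{proof}

\section{Factorization of compact operators: proof of Theorem \ref{th_main}}\label{S_main}

Write $s_i=s_i(T)$. By the Schmidt decomposition, $T=J_2DJ_1$, where $J_1:H_1\to\ell_2$ and $J_2:\ell_2\to H_2$ are contractions and $D$ is the diagonal operator on $\ell_2$ with entries $s_i$. It is therefore enough to factor $D$.

Let $n_{-1}=1$ and $n_\mu=2^{2^\mu}$ for $\mu\ge0$. We split the positive integers into the blocks
\[
I_\mu=\{i:\ n_{\mu-1}\le i<n_\mu\},\qquad\mu\ge0,
\]
and put $\sigma_\mu=\max_{i\in I_\mu}s_i$. For $\mu\ge1$ we have $s_i\ge\sigma_\mu$ on $I_{\mu-1}$, and
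\[
\sum_{i\in I_{\mu-1}}\frac1i\ge\log\frac{n_{\mu-1}}{n_{\mu-2}}\ge2^{\mu-2}\log2 .
\]
Since also $\sigma_0=s_1$, it follows that
\begin{equation}\label{blocks}
\sum_{\mu=0}^\infty2^\mu\sigma_\mu^2\lc\sum_{i=1}^\infty\frac{s_i^2}i .
\end{equation}

Choose pairwise disjoint cubes $Q^{(\mu)}\subset\Omega$, $\mu\ge0$, and apply Proposition \ref{P_cube} in $Q^{(\mu)}$ with $n=\#I_\mu$. Note that $\log(2\,\#I_\mu)\lc2^\mu$. Using extension by zero and restriction, we obtain operators
\[
A_\mu:\ell_2(I_\mu)\to W^{k,1}(\Omega),\qquad B_\mu:W^{k,1}(\Omega)\to\ell_2(I_\mu)
\]
with $B_\mu A_\mu=\mathrm{id}$, with $B_\mu A_{\mu'}=0$ for $\mu\ne\mu'$, and with
\[
\|A_\mu\|\lc1,\qquad|B_\mu f|\lc2^{\mu/2}\,|f|_{k,Q^{(\mu)}} .
\]
Let $P_\mu$ be the coordinate projection of $\ell_2$ onto $\ell_2(I_\mu)$, and define
\[
Ua=\sum_{\mu=0}^\infty2^{\mu/2}A_\mu P_\mu Da,\qquad
Vf=\sum_{\mu=0}^\infty2^{-\mu/2}B_\mu f .
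\]
Both series converge absolutely. For the first, the Cauchy--Schwarz inequality gives
\[
\|Ua\|_{W^{k,1}(\Omega)}\lc\sum_\mu2^{\mu/2}\sigma_\mu\,|P_\mu a|
\le\Big(\sum_\mu2^\mu\sigma_\mu^2\Big)^{1/2}|a| .
\]
For the second, the disjointness of the cubes gives
\[
|Vf|\lc\sum_\mu|f|_{k,Q^{(\mu)}}\le|f|_{k,\Omega}.
\]
Finally $VU=\sum_\mu P_\mu D=D$, and the norm estimate follows from \eqref{blocks}. \qed

\section{Proofs of the corollaries}\label{S_cor}

\subsection{\it Summing operators: proof of Corollary \ref{cor_sum}}
For vectors $h_i$ in a Hilbert space, $\sum_i\|h_i\|^2$ is the average of $\|\sum_i\pm h_i\|^2$ over all choices of signs. Hence every bounded operator into $\ell_2$ is $(r,1)$-summing for $r\ge2$.

For the converse, let $VU$ be the factorization given by Theorem \ref{th_main} for the diagonal operator on $\ell_2$ with entries $1/\log(i+1)$. Let $e_i$ be the unit vectors of $\ell_2$, and put $f_i=Ue_i$. Then
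\[
\max_\pm\Big\|\sum_{i=1}^n\pm f_i\Big\|_{W^{k,1}(\Omega)}\le\|U\|\sqrt n,
\qquad
\Big(\sum_{i=1}^n|Vf_i|^r\Big)^{1/r}\ge\frac{n^{1/r}}{\log(n+1)} .
\]
Letting $n\to\infty$, we see that this single operator $V$ is not $(r,1)$-summing for any $r<2$. \qed

\subsection{\it Vector-valued maps: proof of Corollary \ref{cor_vec}}
Take $A$ and $B$ from Proposition \ref{P_torus} with $k=1$, and let $u=(u_1,\dots,u_n)$ with $u_i=Ae_i$. By Khintchine's inequality,
\[
\int_{\T^2}|\nabla u|\lc2^{-n}\sum_{\varepsilon\in\{-1,1\}^n}\|\nabla(A\varepsilon)\|_1\lc\sqrt n .
\]
On the other hand, if $u=\sum_\nu a_\nu f_\nu$, then
\[
n=\sum_{i=1}^n\langle Bu_i,e_i\rangle=\sum_\nu\langle Bf_\nu,a_\nu\rangle
\lc\sqrt{\log(2n)}\,\sum_\nu|a_\nu|\,\|\nabla f_\nu\|_1 .
\]
Thus $\|u\|_\wedge\gtrsim n/\sqrt{\log(2n)}$. In particular $u$ is nonconstant, and the corollary follows. \qed

\begin{remark}
Theorems \ref{th_main} and \ref{th_local} also hold with $BV(\Omega)$ in place of $W^{1,1}(\Omega)$. Indeed, for $k=1$ an integration by parts in \eqref{Ladef} shows that $\Lambda_\phi$ is continuous for the $L^1$ norm, and hence so is $B_Q$. Every $f\in BV(Q)$ is the $L^1$ limit of functions $f_\nu\in W^{1,1}(Q)$ with $\|\nabla f_\nu\|_1\to|Df|(Q)$. Therefore $|B_Qf|\lc\sqrt{\log(2n)}\,|Df|(Q)$, and the remaining arguments are unchanged.
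\end{remark}

\begin{remark}
In the plane some decay of the singular values is necessary. If a noncompact Hilbert space operator factored through $W^{k,1}(\T^2)$, then so would the identity of $\ell_2$, and hence the inclusion $\ell_2\hookrightarrow\ell_{201/100}$. This is excluded by \cite{Ph2}. We have not determined whether \eqref{cond} is necessary for $d=2$, nor whether the order $\sqrt{\log n}$ in \eqref{AB} is optimal there.
\end{remark}

\end{document}
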